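\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Zinf}{\mathbb Z_{p^\infty}}
\newcommand{\Zloc}{\mathbb Z_{(p)}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Homogeneous continua of every dimension type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive function satisfying the Bockstein inequalities is shown to be the dimension type of a homogeneous Peano continuum. In particular, for each $n\ge2$ there is a homogeneous $n$-dimensional Peano continuum whose square has dimension $2n-1$. The same construction gives, for each finite connected complex $K$ such as $\R P^2$, a homogeneous universal space for the compacta that have $K$ as an absolute extensor (see Theorems \ref{main} and \ref{finite}).
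\end{abstract}

\maketitle

\section{Introduction}

Compacta in this paper are metrizable, and their cohomology is \v Cech cohomology. For a compactum $X$ and a CW complex $K$ one writes $X\tau K$ if each map to $K$ from a closed subset of $X$ can be extended to all of $X$. The choice $K=S^n$ describes the inequality $\dim X\le n$, and the choice $K=K(G,n)$ describes $\dim_GX\le n$.

Let $\sigma$ consist of $\Q$ and, for each prime $p$, of the cyclic group $\Z_p$, the quasicyclic group $\Zinf$ and the localization $\Zloc$. The \emph{dimension type} of $X$ is the function $G\mapsto\dim_GX$ on $\sigma$. A \emph{Bockstein function} is a function $D:\sigma\to\{1,2,\dots,\infty\}$ such that for all $p$
\begin{gather}
D(\Zinf)\le D(\Z_p)\le D(\Zinf)+1,\label{b1}\\
\max\{D(\Q),D(\Z_p)\}\le D(\Zloc)\le\max\{D(\Q),D(\Zinf)+1\},\label{b2}\\
D(\Zinf)\le\max\{D(\Q),D(\Zloc)-1\}.\label{b3}
\end{gather}
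Dimension types are classified by the next two theorems. The first is due to Bockstein and the second to Dranishnikov \cite{D1}. Proofs of both are in \cite{D3}.

\begin{theorem}\label{bock}
The dimension type of a compactum $X$ with $\dim X>0$ is a Bockstein function, and it determines $\dim_GX$ for every abelian group $G$. The dimension type of a product of two compacta is determined by the types of the factors.
\end{theorem}

\begin{theorem}\label{real}
Every Bockstein function is the dimension type of a compactum.
\end{theorem}

For finite-dimensional $X$ the dimension type also determines $\dim X=\dim_\Z X$, by Alexandroff's theorem. It decides whether $X\tau K$ when $K$ is simply connected \cite{D2}. Dydak and Levin proved the same for $K=\R P^2$ \cite{DL1,DL2} and for the Moore spaces $M(\Z_p,1)$ \cite{DL3}.

The compacta of Theorem \ref{real} are made by solving extension problems one at a time, and nothing in the construction makes two points look alike. Homogeneous representatives of some types are known. Examples are the Menger compacta \cite{A,Be}, the trees of manifolds \cite{J,Sw}, and homogeneous Pontryagin surfaces \cite{F}. In the other direction, according to Valov \cite{V} a homogeneous finite-dimensional ANR has the dimension type of a cube. Boltyanskii \cite{Bo} found a $2$-dimensional compactum with a $3$-dimensional square, and we know of no earlier homogeneous compactum with $\dim X^2<2\dim X$. This suggests the following problem.

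\begin{problem}
Which dimension types belong to homogeneous compacta? Does $\dim X^2=2\dim X$ hold for all of them?
\end{problem}

Our main result is that homogeneity puts no restriction on the dimension type, even together with local connectedness.

\begin{theorem}\label{main}
Every Bockstein function $D$ is the dimension type of a homogeneous Peano continuum $H$ with $\dim H=\sup D$.
\end{theorem}

Combining this with Theorem \ref{bock} and Alexandroff's theorem gives the first statement below. The second follows by applying the first to the product of Boltyanskii's compactum and a cube.

\begin{corollary}
For every compactum $X$ with $0<\dim X<\infty$ there is a homogeneous Peano continuum $H$ such that $\dim(H\times Y)=\dim(X\times Y)$ for all compacta $Y$. For every $n\ge2$ there is a homogeneous Peano continuum $H$ with $\dim H=n$ and $\dim H^2=2n-1$.
\end{corollary}

For finite complexes, simply connected or not, we obtain universal spaces. Universal compacta without homogeneity are known in this case; see \cite{Ch}.

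\begin{theorem}\label{finite}
Let $\cK$ be a nonempty family of finite connected CW complexes. There is a homogeneous Peano continuum $H$ such that a compactum $X$ embeds in $H$ if and only if $X\tau K$ for all $K\in\cK$.
\end{theorem}

For example, take $\cK=\{\R P^2,S^n\}$ with $n\geq1$. By \cite{DL2}, the closed subsets of $H$ are then, up to homeomorphism, exactly the compacta with $\dim X\le n$ and $\dim_{\Z_2}X\le1$.

Theorems \ref{main} and \ref{finite} come from one more general statement. Let $L\subset L'$ be connected compact polyhedra. We say that a map $r:Z\to Z'$ of compacta \emph{resolves} $(L,L')$ if, for every closed $A\subset Z'$ and every $\varphi:A\to L$, the map $\varphi r:r^{-1}(A)\to L$ extends to a map $Z\to L'$.

Let $\cK$ be a nonempty countable family of countable connected simplicial complexes. A \emph{schedule} for $\cK$ is a sequence of triples $L_j\subset L_j'\subset K_j$, $j\ge1$, in which $K_j\in\cK$ and $L_j,L_j'$ are finite connected subcomplexes. We require that every pair $(K,L)$, with $L$ a finite connected subcomplex of $K\in\cK$, occurs as $(K_j,L_j)$ infinitely often.

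\begin{theorem}\label{general}
For every schedule there is a homogeneous Peano continuum $H$ with the following properties.
\begin{itemize}
\item[(a)] $H\tau K$ for all $K\in\cK$.
\item[(b)] If $r_j:Y_j\to Y_{j-1}$, $j\geq1$, are maps of compacta and $r_j$ resolves $(L_j,L'_j)$ for all $j$, then $\varprojlim Y_j$ embeds in $H$.
\end{itemize}
\end{theorem}

To deduce Theorem \ref{finite}, replace $\cK$ by a countable family of finite simplicial complexes with the same homotopy types. Then take $L'_j=K_j$, $Y_j=X$ and $r_j=\mathrm{id}$. For Theorem \ref{main} we use the freedom to enlarge $L'_j$ each time the same $L_j$ recurs.

The continuum $H$ is cut out of a Hilbert cube by conditions on finite sets of coordinates, and a group acts on it by permuting coordinates. Some of the conditions solve extension problems. The others force certain permutations to move points in prescribed directions. The main task is to keep the two kinds compatible with (b).

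Several ingredients are borrowed. Amalgamating monotone maps to get a symmetric limit is an idea from projective Fra\"\i ss\'e theory, used for the Menger curve in \cite{PS}. Proposition \ref{test} is a converse to Effros' theorem \cite{E}, proved by the usual inductive convergence argument. The shifted grids in Proposition \ref{finger} are the Kolmogorov--Ostrand device. Solving an extension problem by a map whose fibers are points or copies of a complex is standard; compare \cite{D3,L}.

Two questions are left open by our method. Theorem \ref{finite} answers the second one when $K$ is finite.

\begin{question}
Does every compactum embed in a homogeneous compactum of the same dimension type?
\end{question}

\begin{question}
Let $K$ and $K'$ be countable connected complexes. If some compactum satisfies $X\tau K$ but not $X\tau K'$, is there a homogeneous one?
\end{question}

\section{Preliminaries}

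\subsection*{A test for homogeneity}

Call a homeomorphism of a metric space \emph{$\varepsilon$-small} if it moves no point by more than $\varepsilon$.

\begin{proposition}\label{test}
Let $H$ be a continuum. Suppose that for every $\varepsilon>0$ there is a finite closed cover $\cC_\varepsilon$ of $H$ with this property: if $x,y$ lie in one member of $\cC_\varepsilon$, then $\varepsilon$-small homeomorphisms of $H$ take $x$ arbitrarily close to $y$. Then $H$ is homogeneous.
\end{proposition}

\begin{proof}
The members of $\cC_\varepsilon$ containing a given point cover a neighborhood of that point. So it suffices to show that two points $x,y$ of one member of $\cC_1$ lie in the same orbit of the homeomorphism group. The orbits are then open, and $H$ is connected.

Give the homeomorphism group the complete metric
\[
\varrho(g,h)=\sup_z\dist(gz,hz)+\sup_z\dist(g^{-1}z,h^{-1}z).
\]
We construct homeomorphisms $g_k$ and numbers $\varepsilon_k\le2^{-k}$, starting from $g_0=g_1=\mathrm{id}$ and $\varepsilon_0=1$. Write $x_k=g_k(x)$ for even $k$ and $x_k=g_k(y)$ for odd $k$.

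Suppose that $x_k,x_{k+1}$ lie in one member of $\cC_{\varepsilon_k}$. By uniform continuity of $g_{k+1}^{-1}$, choose $\varepsilon_{k+1}$ so that $\varrho(sg_{k+1},g_{k+1})<2^{-k}$ for all $\varepsilon_{k+1}$-small $s$. By hypothesis, some $\varepsilon_k$-small $s$ takes $x_k$ into a member of $\cC_{\varepsilon_{k+1}}$ that contains $x_{k+1}$. Put $g_{k+2}=sg_k$.

The sequences $g_{2k}$ and $g_{2k+1}$ are Cauchy, so they converge to homeomorphisms $g$ and $h$. The property of $\cC_{\varepsilon_k}$ gives $\dist(x_k,x_{k+1})\le\varepsilon_k$. Hence $g(x)=h(y)$.
\end{proof}

\subsection*{Systems of windows}

For a finite set $w$ we use the maximum norm on $\R^w$. If a group $\Gamma$ acts on a set $I$, it acts on $\R^I$ by $(\gamma x)(i)=x(\gamma^{-1}i)$. The same formula identifies $\R^w$ with $\R^{\gamma w}$ for $w\subset I$.

For a nonempty closed subset $F$ of a compactum $Z$, let $Z_F$ be the quotient $Z/F$ with $[0,1]$ attached by its endpoint $0$ to the collapsed point. If $f:Z\to M$ is constant on $F$ and $\alpha$ is a path in $M$ starting at $f(F)$, then $f$ and $\alpha$ define a map $f\vee\alpha:Z_F\to M$.

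A \emph{system} consists of the following data:
\begin{itemize}
\item a countable group $\Gamma$ acting on a countable set $I$;
\item a family of finite subsets of $I$, called \emph{windows}, such that $\emptyset$ is a window and every finite subset of $I$ lies in a window;
\item for each window $w$, an open semialgebraic set $M_w\subset(0,1)^w$ and a class of maps from compacta to $M_w$, called \emph{admissible}.
\end{itemize}
The data must be $\Gamma$-invariant, $M_\emptyset$ must be a point, and all maps to $M_\emptyset$ must be admissible. In addition, we require the following for all windows $v\subset w$ and all admissible $f:Z\to M_w$.
\begin{itemize}
\item[(S1)] The coordinate projection maps $M_w$ onto $M_v$ with connected fibers.
\item[(S2)] The projection of $f$ to $M_v$ is admissible. Every admissible map to $M_v$ lifts to an admissible map to $M_w$.
\item[(S3)] For every map $h$ from a compactum to $Z$, the map $fh$ is admissible.
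\item[(S4)] Let a continuous function $q:\R\to\R$ be applied to each coordinate. If $qf(Z)\subset M_w$, then $qf$ is admissible.
\item[(S5)] If $f$ is constant on a nonempty closed set $F$ and $\alpha$ is a path in $M_w$ starting at $f(F)$, then $f\vee\alpha$ is admissible.
\end{itemize}

Under an open surjection with connected fibers, preimages of connected sets are connected. In particular, such maps are closed under composition. This applies to the projections in (S1). We use semialgebraic sets only because they have finitely many components, each semialgebraic \cite[Section 2.4]{BCR}.

Given a cover $\cO$, call two points \emph{$\cO$-close} if they lie in one member of $\cO$. Two maps are $\cO$-close if their values at each point are.

\begin{proposition}\label{finger}
Let $v$ be a window with $n\ge1$ elements, and let $\cO$ be a cover of $M_v$ by connected open sets. Let $O\in\cO$, let $C\subset O$ be closed in $M_v$, and let $y\in O$. For every admissible $f:Z\to M_v$ there are admissible maps $g_0,\dots,g_n:Z\to M_v$, all $\cO$-close to $f$, such that at each point of $f^{-1}(C)$ at least one $g_c$ takes the value $y$.
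\end{proposition}

\begin{proof}
By compactness there is $\eta>0$ such that the closed $\eta$-ball about any point of $f(Z)$ lies in a member of $\cO$, and lies in $O$ when the point is in $C$. For $c=0,\dots,n$ put
\[
\Lambda_c=\eta\Bigl(\Z+\frac c{n+1}\Bigr),\qquad \kappa=\frac{\eta}{4(n+1)},\qquad \mu_c(x)=\min_{i\in v}\dist(x(i),\Lambda_c).
\]
A real number is at distance less than $2\kappa$ from at most one $\Lambda_c$. There are $n$ coordinates and $n+1$ values of $c$. Hence every $x\in\R^v$ satisfies $\mu_c(x)\ge2\kappa$ for some $c$.

Fix $c$. Let $q:\R\to\R$ be continuous and nondecreasing, fix $\Lambda_c$ pointwise, and send each component of $\{t:\dist(t,\Lambda_c)\ge\kappa\}$ to its midpoint. Then $q$ moves points by at most $\eta$. So $qf$ maps into $M_v$, is $\cO$-close to $f$, and is admissible by (S4).

The set $\{\mu_c\ge\kappa\}$ is a discrete union of closed cubes, and $q$ sends each cube to its center. Let $Q_1,\dots,Q_k$ be those cubes that meet $f(Z)\cap C$. They lie in $O$. Choose a path $\alpha_l$ in $O$ from the center of $Q_l$ to $y$. On $Q_l$ put $t=\min\{1,\mu_c/\kappa-1\}$, so that $t=0$ on $\partial Q_l$. Define
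\[
g_c(z)=\begin{cases}\alpha_l(t(f(z)))&\text{if } f(z)\in Q_l,\\ qf(z)&\text{if } f(z)\notin Q_1\cup\dots\cup Q_k.\end{cases}
\]
This map is continuous and $\cO$-close to $f$. It equals $y$ wherever $f(z)\in C$ and $\mu_c(f(z))\ge2\kappa$.

To see that $g_c$ is admissible, pass from $qf$ to $g_c$ one cube at a time. Before the $l$-th step the current map $g$ is constant on $F=f^{-1}(Q_l)$. After it, the map is $(g\vee\alpha_l)h$, where $h:Z\to Z_F$ sends $z\in F$ to $t(f(z))\in[0,1]$ and is the quotient map elsewhere. The map $h$ is continuous because $t=0$ on $\partial Q_l$. So (S5) and (S3) apply.
\end{proof}

\subsection*{The first modification of a system}

This modification adds group elements that move points. It depends on
\begin{itemize}
\item a window $v$ with $n\ge1$ elements;
\item a finite cover $\cO$ of $M_v$ by connected open semialgebraic sets;
\item a finite nonempty list of triples $(O_\lambda,C_\lambda,B_\lambda)$, where $O_\lambda\in\cO$, the set $C_\lambda\subset O_\lambda$ is semialgebraic and closed in $M_v$, and $B_\lambda\subset O_\lambda$ is an open cube.
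\end{itemize}
Let $m$ be $n+2$ times the length of the list, and partition $\{1,\dots,m\}$ into sets $\Sigma_\lambda$ of $n+2$ elements each. Let $T$ be the set of all $(y_0,\dots,y_m)\in M_v^{m+1}$ such that
\begin{itemize}
\item[(T1)] each $y_a$ is $\cO$-close to $y_0$;
\item[(T2)] if $y_0\in C_\lambda$, then $y_a\in B_\lambda$ for some $a\in\Sigma_\lambda$.
\end{itemize}
The set $T$ is open and semialgebraic.

\begin{proposition}\label{tuple}
For $0\le a\le m$, the $a$-th projection $T\to M_v$ is onto and has connected fibers. Every admissible $f:Z\to M_v$ is the $a$-th entry of a map $Z\to T$ all of whose entries are admissible.
\end{proposition}

\begin{proof}
The set $\mathrm{St}(y)$ of points $\cO$-close to $y$ is open and connected. Fix an $\cO$-close pair $y_0,y_a$; when $a=0$ this means fixing $y_0$ only. The possible choices of the remaining entries form a product over $\lambda$. Put $\Sigma=\Sigma_\lambda\sm\{a\}$. The factor for $\lambda$ is all of $\mathrm{St}(y_0)^\Sigma$, or else $y_0\in C_\lambda$ and it is the set of tuples in $\mathrm{St}(y_0)^\Sigma$ with an entry in $B_\lambda$. In the second case $B_\lambda\subset\mathrm{St}(y_0)$, and the factor is a union of connected sets that all contain $B_\lambda^\Sigma$. So the product is nonempty and connected.

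This proves the first claim for $a=0$. For $a\ne0$ it shows that the fiber over $y_a$ maps onto $\mathrm{St}(y_a)$ by an open map with connected fibers. Hence that fiber is connected.

For the second claim, apply Proposition \ref{finger} to $O_\lambda$, $C_\lambda$ and the center of $B_\lambda$. Use the resulting $n+1$ maps as entries with indices in $\Sigma_\lambda\sm\{a\}$. Do this for each $\lambda$, and let all other entries be $f$.
\end{proof}

Let $\Gamma'$ be the free product of $\Gamma$ and the free group on $s_1,\dots,s_m$, and put $s_0=1$. Let $I'=\Gamma'\times_\Gamma I$. It is a disjoint union of copies $gI$ of $I$, one for each coset $g\Gamma$. By $\Gamma$-invariance each copy has its own windows, sets $M_w$ and admissible maps.

Form the graph whose vertices are the cosets $g\Gamma$ and the elements $g\in\Gamma'$, with $g$ joined to $gs_0\Gamma,\dots,gs_m\Gamma$. It is a tree. Indeed, it is the Bass--Serre tree \cite{Se} of the graph of groups with two vertex groups $\Gamma$ and $1$, joined by $m+1$ edges. Call a finite subtree \emph{full} if, together with any element $g$, it contains all the neighbors of $g$.

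The windows of the \emph{first modification} are $\emptyset$ and the sets $w=\bigcup_cw_c$ obtained as follows:
\begin{itemize}
\item $c$ runs over the cosets in a full subtree $\Delta$;
\item $w_c$ is a nonempty window of the copy indexed by $c$;
\item $gs_av\subset w_c$ whenever $g\in\Delta$ and $c=gs_a\Gamma$.
\end{itemize}
The set $w$ determines $\Delta$, which is the subtree spanned by the copies that $w$ meets. A point $x\in\R^w$ belongs to $M_w$ if $x|w_c\in M_{w_c}$ for all $c$ and
\[
\bigl(((gs_a)^{-1}x)|v\bigr)_{0\le a\le m}\in T\qquad\text{for all elements } g\in\Delta .
\]
A map to $M_w$ is admissible if its projection to each $M_{w_c}$ is admissible.

\begin{proposition}\label{first}
The first modification is a system. Every old window is a new window, with the same set $M_w$ and the same admissible maps.
\end{proposition}

\begin{proof}
The nonempty old windows are those with $\Delta=\{\Gamma\}$. The new data are $\Gamma'$-invariant, the sets $M_w$ are open and semialgebraic, and every finite subset of $I'$ lies in a window. Conditions (S3)--(S5) and the first half of (S2) are checked in each copy separately.

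One can pass from any window to any larger one by steps of two kinds. It is enough to check (S1) and the lifting property for one step.

A step of the first kind enlarges one $w_c$ to $w'_c$, or passes from $\emptyset$ to a window in one copy. The corresponding projection is a pullback of $M_{w'_c}\to M_{w_c}$, so the old (S1) and (S2) apply.

A step of the second kind adds an element $g\notin\Delta$ that has a neighbor $c=gs_a\Gamma$ in $\Delta$ with $gs_av\subset w_c$. The other neighbors $gs_b\Gamma$ of $g$ lie outside $\Delta$, since the graph is a tree. They are added too, with the windows $gs_bv$. The corresponding projection is a pullback of the $a$-th projection $T\to M_v$, so Proposition \ref{tuple} applies.
\end{proof}

\subsection*{The second modification of a system}

This modification adds coordinates that solve an extension problem and all its translates. It depends on connected compact polyhedra $L\subset L'$, a window $v$, a compact polyhedron $N\subset[0,1]^v$, possibly empty, and a PL map $\theta:N\to L$.

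Realize $L'$ as a polyhedron in some $(0,1)^d$. Choose $\delta>0$ such that the open $\delta$-neighborhood $U$ of $L'$ has closure in $(0,1)^d$ and there is a retraction $\rho:\overline U\to L'$. Put
\[
W=\{(x,y,t)\in M_v\times U\times(0,1):\ |y-\theta(x)|<\delta\text{ if }x\in N\}.
\]
This set is open and semialgebraic. Its fibers over $M_v$ are nonempty and connected.

Let $J=\{1,\dots,d+1\}$. The \emph{second modification} has the same group $\Gamma$, acting on $I\sqcup(\Gamma\times J)$. Its windows are the sets $w'=w\cup(S\times J)$, where $w$ is an old window, $S\subset\Gamma$ is finite, and $\gamma v\subset w$ for all $\gamma\in S$. A point $x$ belongs to $M_{w'}$ if $x|w\in M_w$ and
\[
(\gamma^{-1}x)\,|\,\bigl(v\cup(\{1\}\times J)\bigr)\in W\qquad\text{for all }\gamma\in S.
\]
A map $Z\to M_{w'}$ is admissible if its projection to $M_w$ can be written as $ur$, where $r:Z\to Z'$ resolves $(L,L')$ and $u:Z'\to M_w$ is admissible in the old system.

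We call $(1,d+1)\in\Gamma\times J$ the \emph{free coordinate}. An admissible map stays admissible when its free coordinate is replaced by any map to $(0,1)$.

\begin{proposition}\label{second}
The second modification is a system. Every old window is a new window, with the same set $M_w$.
\end{proposition}

\begin{proof}
The old windows are those with $S=\emptyset$. The new data are $\Gamma$-invariant, the sets $M_{w'}$ are open and semialgebraic, and every finite set lies in a window. All maps to $M_\emptyset$ are admissible, since a map to a point resolves $(L,L')$.

For (S1) and (S2), enlarge first $w$ and then $S$, one element at a time. When $w$ is enlarged, use the old (S1), and lift $u$ by the old (S2). When $\gamma$ is added to $S$, the projection is a pullback of $W\to M_v$, which gives (S1). To lift an admissible map in this case, put $u_\gamma=(\gamma^{-1}u)|v$ and $A=u_\gamma^{-1}(N)$. The map $\theta u_\gamma r$ on $r^{-1}(A)$ extends to some $\psi:Z\to L'$. Take $(\psi,\frac12)$ for the new coordinates. The first half of (S2) follows from its old version.

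Condition (S3) holds because $rh$ resolves $(L,L')$ whenever $r$ does. For (S4) we may assume that $r$ is onto, by the old (S3). Then $qu(Z')=qur(Z)\subset M_w$, so $qu$ is admissible.

For (S5), let the given map be constant on $F$. Then $u$ is constant on $F'=r(F)$. Let $\beta$ be the projection of the path $\alpha$ to $M_w$, and let $\hat r:Z_F\to Z'_{F'}$ be induced by $r$ and the identity of $[0,1]$. The projection of $f\vee\alpha$ to $M_w$ is $(u\vee\beta)\hat r$, and $u\vee\beta$ is admissible. It remains to show that $\hat r$ resolves $(L,L')$.

Let $\varphi:A\to L$ with $A$ closed in $Z'_{F'}$. Since $L$ is a connected polyhedron, $\varphi$ extends over $A\cup[0,1]$. So assume that $A\supset[0,1]$. Pull $\varphi$ back along $Z'\to Z'_{F'}$ to a map $\varphi':A'\to L$. Then $A'\supset F'$ and $\varphi'$ is constant on $F'$. Extend $\varphi'r$ to a map $Z\to L'$. The extension is constant on $F$, so it descends to $Z/F$. Together with $\varphi|[0,1]$ it gives an extension of $\varphi\hat r$ over $Z_F$.
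\end{proof}

\section{Proof of Theorem \ref{general}}

We construct systems $\cS_j$ with groups $\Gamma_j$ and index sets $I_j$, together with windows $w_0\subset w_1\subset\cdots$, where $w_j$ belongs to $\cS_j$. Each new index set is relabeled so that $I_j\sm I_{j-1}\subset\{j\}\times\N$. This allows the following choices to be made in advance.

A \emph{task} for a pair $(K,L)$ consists of a finite set $u\subset\N^2$, a finite union $N$ of closed rational boxes in $[0,1]^u$, and a homotopy class of maps $N\to L$. There are countably many tasks. Assign to each $j\ge1$ a task for $(K_j,L_j)$, so that every task for every pair is assigned infinitely often. Also choose integers $0\le k(j)<j$ that take each value infinitely often.

In $\cS_0$ the group is trivial, $I_0=w_0=\{(0,0)\}$, $M_{w_0}=(0,1)$, and all maps are admissible.

Once $w_k$ is defined, cover $[0,1]^{w_k}$ by finitely many closed cubes $Q$, each inside an open cube $Q^+$ of diameter less than $2^{-k}$. Let $\cO_k$ be the family of all components of the sets $M_{w_k}\cap Q^+$. For a component $O$ of $M_{w_k}\cap Q^+$ put $C(O)=O\cap Q$. Then $\cO_k$ is a finite cover by connected open semialgebraic sets. The sets $C(O)$ are closed in $M_{w_k}$ and cover it.

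To define $\cS_j$, put $v=w_{j-1}$ and $k=k(j)$. A tilde will denote the preimage in $M_v$ of a subset of $M_{w_k}$. The sets $\tilde O$, $O\in\cO_k$, are connected by (S1). In each $\tilde O$ choose finitely many open cubes $B$ of diameter less than $1/j$, so that every point of $\tilde O$ is within $1/j$ of one of them. Apply the first modification to $\cS_{j-1}$, using the cover $\{\tilde O\}$ and all the triples $(\tilde O,\widetilde{C(O)},B)$.

Then apply the second modification, using the pair $(L_j,L'_j)$, the window $v$ and the $j$-th task. If $u\subset v$, we take the preimage of $N$ in $[0,1]^v$ and the pullback of a PL map $\theta$ in the given class. Otherwise we take the empty polyhedron. The result is $\cS_j$. Let $w_j$ be a window of $\cS_j$ that contains $w_{j-1}$, the new free coordinate and $I_j\cap\{0,\dots,j\}^2$.

Put $I=\bigcup I_j=\bigcup w_j$ and $\Gamma=\bigcup\Gamma_j$. Define
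\[
\Omega=\{x\in(0,1)^I:\ x|w\in M_w\text{ for every window $w$ of every }\cS_j\},
\]
and let $H$ be the closure of $\Omega$ in the Hilbert cube $[0,1]^I$. Fix a metric on this cube. By Propositions \ref{first} and \ref{second}, a window remains a window with the same $M_w$ at all later stages. Hence $\Omega$ is $\Gamma$-invariant, and $\Gamma$ acts on $H$ by homeomorphisms. Every window lies in some $w_j$. So by (S1), $\Omega=\varprojlim M_{w_j}$, and $\Omega$ projects onto each $M_{w_j}$.

\begin{lemma}
$H$ is a Peano continuum.
\end{lemma}

\begin{proof}
Let $O\subset M_{w_k}$ be connected, and let $H_O$ be the closure of $\{x\in\Omega:x|w_k\in O\}$. For $j\ge k$, the projection of $H_O$ to $[0,1]^{w_j}$ is the closure of the preimage of $O$ in $M_{w_j}$. It is connected by (S1). So $H_O$ is a continuum. Taking $O=M_{w_0}$ shows that $H$ is a continuum.

The continua $H_O$, $O\in\cO_k$, form a finite cover of $H$, and their diameters tend to $0$ as $k\to\infty$. By Sierpi\'nski's criterion $H$ is locally connected.
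\end{proof}

\begin{lemma}
$H$ is homogeneous.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $k$ such that points of $[0,1]^I$ are within $\varepsilon$ of each other whenever their restrictions to $w_k$ are within $2^{-k}$. Let $\cC_\varepsilon$ consist of the closures of the sets
\[
\Omega(O)=\{z\in\Omega:z|w_k\in C(O)\},\qquad O\in\cO_k .
\]
This is a finite closed cover of $H$. We check the hypothesis of Proposition \ref{test}.

Take $j$ with $k(j)=k$, and let $v=w_{j-1}$, $T$ and $s_a$ come from the first modification at step $j$. For every $z\in\Omega$ the tuple $((s_a^{-1}z)|v)_a$ lies in $T$. By (T1) the restrictions of $z$ and $s_a^{-1}z$ to $w_k$ are $\cO_k$-close. Since $\Omega$ is dense, each $s_a^{-1}$ is $\varepsilon$-small on $H$.

Let $x,y\in\overline{\Omega(O)}$. The point $y|v$ is in the closure of $\tilde O$, so it is within $1/j$ of one of the chosen cubes $B\subset\tilde O$. Take a sequence in $\Omega(O)$ converging to $x$. By (T2), each of its terms $z$ satisfies $(s_a^{-1}z)|v\in B$ for some $a$. One value of $a$ works for infinitely many terms. For that value,
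\[
\bigl|(s_a^{-1}x)|w_{j-1}-y|w_{j-1}\bigr|\le2/j .
\]
As $j$ can be arbitrarily large, $\varepsilon$-small homeomorphisms take $x$ arbitrarily close to $y$.
\end{proof}

\begin{lemma}
$H\tau K$ for every $K\in\cK$.
\end{lemma}

\begin{proof}
Let $A\subset H$ be closed and $\varphi:A\to K$. The image of $\varphi$ lies in a finite connected subcomplex $L$, and $\varphi:A\to L$ extends over a neighborhood of $A$ in $[0,1]^I$. By compactness this neighborhood contains a set $N\times[0,1]^{I\sm u}$, where $u$ is finite, $N\subset[0,1]^u$ is a finite union of closed rational boxes, and the projection of $A$ lies in the interior of $N$ relative to $[0,1]^u$. The second factor is contractible. So $\varphi$ is homotopic to $x\mapsto\theta(x|u)$ for some $\theta:N\to L$.

This task is assigned to some $j$ with $u\subset w_{j-1}$. We may assume that $\theta$ is the PL map used at that step. Let $y:H\to\overline U$ be given by the coordinates $(1,1),\dots,(1,d)\in\Gamma_j\times J$ added by the second modification. Each $x\in A$ is a limit of points of $\Omega$ whose restrictions to $u$ lie in $N$. Hence $|y(x)-\theta(x|u)|\le\delta$, and the segment between these two points lies in $\overline U$. Applying $\rho$ to these segments shows that $\rho y:H\to L'_j\subset K$ is homotopic to $\varphi$ on $A$. By Borsuk's homotopy extension theorem, $\varphi$ extends over $H$.
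\end{proof}

\begin{lemma}
Under the hypothesis of (b), the compactum $X=\varprojlim Y_j$ embeds in $H$.
\end{lemma}

\begin{proof}
Choose maps $e_j:Y_j\to(0,1)$, $j\ge1$, whose pullbacks to $X$ separate points. We construct maps $f_j:Y_j\to M_{w_j}$ that are admissible in $\cS_j$, starting from a constant $f_0$.

Suppose $f_{j-1}$ is given. It remains admissible after the first modification. Since $r_j$ resolves $(L_j,L'_j)$, the map $f_{j-1}r_j$ is admissible in $\cS_j$. Lift it to $M_{w_j}$ by (S2), and replace the new free coordinate by $e_j$. Call the result $f_j$.

The maps $f_j$ are compatible with the projections, so they define a map $X\to\Omega$. It is injective because the $e_j$ are among its coordinates.
\end{proof}

These four lemmas prove Theorem \ref{general}.

\section{Proof of Theorem \ref{main}}

Part (a) of Theorem \ref{general} will bound the cohomological dimensions of $H$ from above. For the lower bounds we need an inverse sequence as in (b) along which chosen cohomology classes survive.

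Let $Y$ be a compactum and $L\subset L'$ connected compact polyhedra. By separability there are closed sets $N_i\subset Y$ and maps $\varphi_i:N_i\to L$, $i\ge1$, with the following property. For every closed $A\subset Y$ and every $\varphi:A\to L$ there is $i$ such that $A\subset\Int N_i$ and $\varphi\simeq\varphi_i|A$. Put
\[
R(Y,L')=\{(y,l_1,l_2,\dots)\in Y\times(L')^\infty:\ l_i=\varphi_i(y)\text{ whenever }y\in\Int N_i\}.
\]
This is a compactum. By the homotopy extension theorem, its projection $r$ to $Y$ resolves $(L,L')$. Each fiber of $r$ is a point or a product of copies of $L'$.

\begin{lemma}\label{acyclic}
Let $G$ be $\Q$, $\Zinf$ or $\Z/p^a$, and let $m\ge1$. Let $K$ be a countable connected simplicial complex with $\tilde H^i(K;G)=0$ for $i<m$, and let $L\subset K$ be a finite connected subcomplex. Then for all sufficiently large finite connected $L'\subset K$, the homomorphism
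\[
r^*:H^m(Y,B;G)\to H^m(R(Y,L'),r^{-1}B;G)
\]
is injective for every compact pair $(Y,B)$.
\end{lemma}

\begin{proof}
Exhaust $K$ by an increasing sequence of finite connected subcomplexes. Their groups $\tilde H^i(\,\cdot\,;G)$ are finite-dimensional vector spaces or Artinian groups, so they form a Mittag-Leffler sequence. For $i<m$ its limit is a quotient of $\tilde H^i(K;G)=0$. Hence there are finite connected subcomplexes $L=P_0\subset P_1\subset P_2$ such that both inclusions induce zero on $\tilde H^i(\,\cdot\,;G)$ for $i<m$. If $L'\supset P_2$, then $R(Y,L')\supset R(Y,P_2)$. So it suffices to treat $L'=P_2$.

Add the coordinates $l_i$ one at a time. By continuity of \v Cech cohomology it is enough to prove injectivity for one step, over an arbitrary compact pair. Thus let $V\subset Y$ be open and $\varphi:V\to L$. For a compact polyhedron $P\supset L$ put
\[
Y(P)=\{(y,l)\in Y\times P:\ l=\varphi(y)\text{ if }y\in V\},
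\]
and let $B(P)$ be the preimage of $B$.

Let $CP_i$ be the cone on $P_i$. By the Vietoris--Begle theorem, $(Y(CP_i),B(CP_i))\to(Y,B)$ induces isomorphisms in cohomology. The complement of $Y(P_i)\cup B(CP_i)$ in $Y(CP_i)$ is $E\times(CP_i\sm P_i)$, where $E=Y\sm(V\cup B)$. So there are exact sequences
\[
H^m_c(E\times(CP_i\sm P_i);G)\longrightarrow H^m(Y,B;G)\longrightarrow H^m(Y(P_i),B(P_i);G),
\]
compatible with restriction from $P_{i+1}$ to $P_i$.

By the K\"unneth formula \cite{Br}, the first group is naturally an extension with subgroup and quotient
\[
\bigoplus_{s+t=m-1}H_c^s(E;\Z)\otimes\tilde H^t(P_i;G)\qquad\text{and}\qquad
\bigoplus_{s+t=m}\mathrm{Tor}\bigl(H_c^s(E;\Z),\tilde H^t(P_i;G)\bigr).
\]
Only terms with $t<m$ contribute, because $H^0_c(E;\Z)$ is torsion-free. Each of the two restrictions is therefore zero on the subgroup and on the quotient, and their composition is zero. The first arrow for $P_2$ factors through this composition. Hence it vanishes, and the second arrow for $P_2$ is injective.
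\end{proof}

One case is not covered by Lemma \ref{acyclic}. In that case solving all the extension problems of one step costs only a single factor of $p$ in the coefficients.

\begin{lemma}\label{torsion}
Let $n,a\ge1$, and let $L'$ be $(n-1)$-connected with $H_n(L';\Z)=\Z_p$. If $\iota\in H^{n+1}(Y,B;\Z)$ has nonzero reduction mod $p^a$, then $r^*\iota$ has nonzero reduction mod $p^{a+1}$.
\end{lemma}

\begin{proof}
For any group $G$, the reduced cohomology of a fiber of $r$ vanishes below degree $n$. In degree $n$ it is a direct sum of copies of $\mathrm{Hom}(\Z_p,G)$. The Leray spectral sequence \cite{Br} of $r$ over $Y\sm B$ therefore gives an exact sequence
\[
H^0_c(Y\sm B;R^nr_*G)\longrightarrow H^{n+1}(Y,B;G)\overset{r^*}\longrightarrow H^{n+1}(R(Y,L'),r^{-1}B;G),
\]
natural in $G$. The reduction $\Z/p^{a+1}\to\Z/p^a$ kills the elements of order $p$. So it induces zero on the stalks of $R^nr_*$, and hence on the first group. If $r^*\iota$ vanished mod $p^{a+1}$, then $\iota$ mod $p^{a+1}$ would come from the first group, and $\iota$ would vanish mod $p^a$.
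\end{proof}

Now let $D$ be a Bockstein function. Let $\cK$ consist of countable simplicial models of $K(G,D(G))$ for all $G\in\sigma$ with $D(G)<\infty$. Add the sphere of dimension $\sup D$ if this number is finite, and a point otherwise. For $K(\Z_p,n)$ we use a triangulated mapping telescope of finite complexes equivalent to the skeleta of a CW model of finite type. Then every finite subcomplex of it lies in one that satisfies the hypothesis of Lemma \ref{torsion}.

A \emph{test} is a pair $(G,m)$, where $m\ge1$ is an integer, from one of the following rows. The last column gives the coefficient homomorphism attached to the test.
\[
\begin{array}{llll}
\text{(i)}&G=\Q,&m\le D(\Q),&\Z\to\Q;\\
\text{(ii)}&G=\Z_p,&m\le D(\Z_p),&\Z\to\Z_p;\\
\text{(iii)}&G=\Zinf,&m\le\min\{D(\Q),D(\Zinf)\},&\Z\to\Z_p\subset\Zinf;\\
\text{(iv)}&G=\Zloc,&m\le\min\{D(\Zloc),D(\Zinf)+1\},&\Z\to\Z/p^a.
\end{array}
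\]
An integral class of degree $m$ \emph{passes} the test if its image under this change of coefficients is nonzero. In row (iv) this is required for some $a\ge1$.

\begin{corollary}\label{pass}
Let $\iota\in H^m(Y,B;\Z)$ pass a test, and let $L$ be a finite connected subcomplex of $K\in\cK$. Then $r^*\iota$ passes the same test for all sufficiently large finite connected $L'\subset K$.
\end{corollary}

\begin{proof}
We check the hypothesis of Lemma \ref{acyclic} for the target of the coefficient homomorphism. It holds whenever $K$ is $(m-1)$-connected, and so it holds for the sphere and the point. Let $K=K(G',D(G'))$, and let $q$ stand for a prime other than $p$.

(i) If $G'$ is a torsion group, then $K$ is rationally acyclic. Otherwise $D(G')\ge D(\Q)\ge m$ by \eqref{b2}.

(iii) If $G'$ is a $q$-group, then the reduced homology of $K$ is $q$-torsion, and $\tilde H^*(K;\Zinf)=0$. In all other cases $D(G')\ge m$ by \eqref{b1} and \eqref{b2}.

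(ii) and (iv). Here the coefficients are $\Z/p^a$, with $a=1$ in (ii). If $G'$ is $\Q$, $\Z_q$, $\Z_{q^\infty}$ or $\Z_{(q)}$, then $p$ acts invertibly on $G'$, so $\tilde H^*(K;\Z/p^a)=0$. If $G'=\Zloc$, then $D(G')\ge m$. If $G'=\Zinf$, then $D(G')\ge m-1$, which suffices because $\mathrm{Hom}(\Zinf,\Z/p^a)=0$.

Finally let $G'=\Z_p$. Either $D(\Z_p)\ge m$, or we are in row (iv) and $D(\Z_p)=m-1$ by \eqref{b1}. In the latter case Lemma \ref{torsion} applies to some $L'\supset L$. Its conclusion persists for larger $L'$, because $R(Y,L')$ increases with $L'$.
\end{proof}

List the tests as $(G_k,m_k)$, $k\ge1$. Fix a sequence $(K_j,L_j)$ in which every pair occurs infinitely often. We construct complexes $L'_j$ and maps $r_j:Y_j\to Y_{j-1}$, with $Y_0$ a point. We also construct classes $\iota_k\in H^{m_k}(Y_k,B_k;\Z)$ whose pullbacks to all $Y_j$, $j\geq k$, pass the $k$-th test.

Suppose $Y_{j-1}$ is given. By Corollary \ref{pass}, one complex $L'_j$ works for the pullbacks of $\iota_1,\dots,\iota_{j-1}$. Put
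\[
Y_j=R(Y_{j-1},L'_j)\sqcup[0,1]^{m_j}.
\]
Let $r_j$ be the projection on the first summand and a constant map on the second. Then $r_j$ resolves $(L_j,L'_j)$. The earlier classes still pass their tests, since their restrictions to the first summand do. Let $B_j$ be the complement in $Y_j$ of the open cube $(0,1)^{m_j}$, and let $\iota_j$ generate $H^{m_j}(Y_j,B_j;\Z)\cong\Z$.

Let $X=\varprojlim Y_j$. The image of $\iota_k$ with coefficients in $G_k$ is nonzero at every stage $j\ge k$. In row (iv) this holds because $\Z\to\Z/p^a$ factors through $\Zloc$. By continuity this image is nonzero on $X$, so $\dim_{G_k}X\ge m_k$.

Apply Theorem \ref{general} to the schedule $L_j\subset L'_j\subset K_j$. We obtain a homogeneous Peano continuum $H\supset X$ with $\dim H\le\sup D$ and $\dim_GH\le D(G)$ for all $G\in\sigma$. Rows (i) and (ii) give equality for $\Q$ and $\Z_p$.

Put $n=D(\Zinf)$. If $D(\Zloc)\le n+1$, row (iv) gives equality for $\Zloc$. Otherwise $D(\Zloc)=D(\Q)$ by \eqref{b2}. Equality then follows from $\dim_{\Zloc}H\ge\dim_\Q H$.

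If $n\le D(\Q)$, row (iii) gives equality for $\Zinf$. Otherwise $D(\Zloc)\ge n+1$ by \eqref{b3}. Applying \eqref{b2} to the dimension type of $H$, we get
\[
n+1\le\dim_{\Zloc}H\le\max\{D(\Q),\ \dim_{\Zinf}H+1\}.
\]
Since $D(\Q)<n$, this forces $\dim_{\Zinf}H\ge n$.

Thus $H$ has dimension type $D$. As $\dim H\ge\dim_GH$ for all $G$, we also have $\dim H=\sup D$. Theorem \ref{main} is proved.

\end{document}
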